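# A direct proof of the bichromatic incidence bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lund, Purdy and Smith proved that if $k$ of $n$ points in $\mathbb R^d$ are red, then $m$ hyperplanes spanned by the $n$ points have $O_d(m^{2/3}k^{2/3}n^{(d-2)/3}+kn^{d-2}+m)$ incidences with the red points. We deduce this from the Szemerédi–Trotter theorem in two short steps. The proof uses neither induction on the dimension nor the weak Dirac theorem, and it gives the constant $5$ in every dimension. We also prove the matching lower bound, and give a short proof of their application, the Beck–Erdős theorem in three dimensions.

## 1. Introduction

A hyperplane is *spanned* by $P\subset\mathbb R^d$ if it contains $d$ affinely independent points of $P$. Let $n\ge d\ge2$, $1\le k\le n$ and $1\le m\le\binom nd$. Consider $n$ points in $\mathbb R^d$, of which $k$ are red, and $m$ distinct hyperplanes spanned by the $n$ points. Let $I_d(m,k,n)$ be the largest possible number of incidences between the red points and these hyperplanes. Put
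$$B=m^{2/3}k^{2/3}n^{(d-2)/3}+kn^{d-2}+m .$$

The main theorem of Lund, Purdy and Smith [LPS, Theorem 8] says that $I_d(m,k,n)=O_d(B)$ for $m=\Omega(n^{d-2})$, and that this is tight. We prove it in the following form.

**Theorem 1.** For all $d,m,k,n$ as above,
$$I_d(m,k,n)\le 5\,m^{2/3}k^{2/3}n^{(d-2)/3}+4kn^{d-2}+m .$$

**Theorem 2.** For all $d,m,k,n$ as above,
$$I_d(m,k,n)=\Theta_d\big(\min\{mk,\ B,\ kn^{d-1}\}\big).$$

The minimum has order $mk$ when $m=O(n^{d-2})$, which gives [LPS, Theorem 7]. It has order $B$ when $m=\Omega(n^{d-2})$ and $m=O(kn^{d-1})$. The last condition is not stated in [LPS], but the lower bound $\Omega_d(B)$ requires it, because a point lies on at most $n^{d-1}$ spanned hyperplanes.

We also reprove the application [LPS, Theorem 12], in a sharper form due to Lund [Lu1] and to Campbell, Geelen and Kroeker [CGK].

**Theorem 3.** Let $P$ be a set of $n$ points in $\mathbb R^3$, with at most $n-k$ on any plane or any pair of skew lines, where $k\ge1$. Let $n-x$ be the largest number of collinear points of $P$, so that $x\ge k$. Then $P$ spans $\Omega(nxk)$ planes, and in particular $\Omega(nk^2)$ planes.

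### Previous proofs

For $k=n$, Edelsbrunner [Ed] gave the lower bound, and Edelsbrunner, Guibas and Sharir [EGS] proved the upper bound for $d=3$ up to a logarithmic factor. Agarwal and Aronov [AA] proved the sharp upper bound for all $d$.

The simplest earlier proof of the bichromatic bound that I know is the one in [LPS], which follows [AA]. It works in the dual and takes a generic planar section of the hyperplanes through each vertex. It applies the weak Dirac theorem in that section to assign the vertex to a hyperplane. It then uses induction on $d$ inside each hyperplane, losing a constant factor at each step. The base case is the Szemerédi–Trotter theorem.

The proof of the $\Omega(nk^2)$ bound in [LPS] has four cases. It uses the bichromatic bound and Beck's theorems in dimensions two and three. Lund [Lu1] and Do [Do] found generalizations to all dimensions, which give Theorem 3 for sufficiently large $k$ and for $k=\Omega(n)$, respectively. The proof for all $k$ in [CGK] starts from Do's theorem and then treats three cases.

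### What is new

The main contribution is the proof of Theorem 1 in Section 2. In each hyperplane we single out a line with the most red points. The Szemerédi–Trotter theorem bounds the incidences on these lines, and counting triples bounds all the others. This removes the weak Dirac theorem, the planar sections and the induction. It also makes the constants explicit and independent of $d$.

The proof of Theorem 3 is also new, as far as I know. It uses only planar results, through a single dichotomy. The constructions for Theorem 2 adapt those of Edelsbrunner [Ed] and Elekes [El], and are included to cover the full statement.

The only input to Theorem 1 is the classical Szemerédi–Trotter theorem [ST, Sz]. For a set $R$ of $k$ points and a set $\mathcal L$ of $\ell$ distinct lines in $\mathbb R^d$, the number of incidences satisfies
$$I(R,\mathcal L)\le 4(k\ell)^{2/3}+4k+\ell. \tag{1}$$
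The appendix recalls the standard proofs of (1) and of the planar facts used for Theorem 3.

## 2. Proof of Theorem 1

Let $P$ be the set of $n$ points, $R$ the set of red points, and $\mathcal H$ the set of $m$ hyperplanes. For $0\le j\le d-1$,
$$\text{a $j$-dimensional flat lies in at most $n^{d-1-j}$ spanned hyperplanes,} \tag{2}$$
because each such hyperplane is the affine hull of the flat and $d-1-j$ points of $P$. Put $N=n^{d-2}$.

In each $H\in\mathcal H$, choose a line $L_H\subseteq H$ containing as many red points as possible. Let $a_H$ be the number of red points on $L_H$, and let $b_H$ be the number of other red points in $H$. The number of incidences is $\sum_H a_H+\sum_H b_H$.

**Points on the lines.** By (2), each line is chosen at most $N$ times. For $1\le i\le N$, let $\mathcal L_i$ be the set of lines chosen at least $i$ times. Then $\sum_i|\mathcal L_i|=m$. By (1) and the concavity of $t\mapsto t^{2/3}$,
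$$\sum_H a_H=\sum_{i=1}^N I(R,\mathcal L_i)\le 4(mk)^{2/3}N^{1/3}+4kN+m. \tag{3}$$

**Points off the lines.** If $d=2$, every $b_H$ is zero, so let $d\ge3$. If $b_H>0$, then $H$ contains more than $b_H$ red points, and so at least $b_H^2$ ordered pairs of distinct red points. By the choice of $L_H$, the line through any such pair misses at least $b_H$ red points of $H$. Hence $H$ contains at least $b_H^3$ ordered non-collinear red triples. By (2), each such triple lies in at most $n^{d-3}$ members of $\mathcal H$. Therefore $\sum_H b_H^3\le k^3n^{d-3}\le k^2N$, and Hölder's inequality gives
$$\sum_H b_H\le m^{2/3}\Big(\sum_H b_H^3\Big)^{1/3}\le (mk)^{2/3}N^{1/3}. \tag{4}$$

Adding (3) and (4) proves the theorem. ∎

Observation (2) and the counting of independent tuples are standard devices; see, for example, [Do] and [Lu2].

**Remark (other fields).** Only (1) depends on the field. A recent preprint of Lewko [Le] gives the planar bound $3(k\ell)^{2/3}+k+\ell+2k\ell/p$ over any field of characteristic $p$, with the last term omitted in characteristic zero. It extends to $d$-space by generic projection over an infinite extension field. Using it in place of (1), the same proof gives
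$$4m^{2/3}k^{2/3}n^{(d-2)/3}+kn^{d-2}+m+2mk/p$$
over that field. This remark is not used below.

## 3. Proof of Theorem 2

The upper bound $mk$ is trivial. The bound $O(B)$ is Theorem 1, and the bound $kn^{d-1}$ is (2) with $j=0$.

For the lower bound we use the polarity $p\leftrightarrow\{z:p\cdot z=1\}$ about a generic origin. It shows that $I_d(m,k,n)$ is also the largest number of incidences between $m$ vertices of an arrangement of $n$ hyperplanes and $k$ red hyperplanes of the arrangement. This is the form in which [LPS] state their theorem. Put $t=\lfloor n/(d+1)\rfloor$.

If $m>t^d$, then $m=\Omega_d(n^d)$. Take $n$ hyperplanes in general position and any $m$ of their vertices. Color red the $k$ hyperplanes containing the most chosen vertices. This gives at least $dmk/n=\Omega_d(kn^{d-1})$ incidences.

Now let $m\le t^d$. Then $t\ge1$, so $t=\Theta_d(n)$. Put $r=\min\{k,t\}=\Theta_d(k)$ and $T=t^{d-2}$. We use the $dt$ hyperplanes
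$$z_j=i\qquad(1\le j\le d,\quad i=0,\dots,t-1),$$
together with $r$ red hyperplanes of the form $z_2=uz_1+v$ with $u\ge 1$. This arrangement has at most $n$ hyperplanes and at least $t^d\ge m$ vertices.

It suffices to choose *at most* $m$ vertices. Afterwards we can add hyperplanes, color more of them red and choose more vertices until the counts are exactly $n$, $k$ and $m$, without losing incidences. Call a point of a red hyperplane *special* if its coordinates other than $z_2$ lie in $\{0,\dots,t-1\}$. Every special point is a vertex.

**The pencil.** Take the red hyperplanes $z_2=uz_1$ for $u=1,\dots,r$. They all contain the $T$ special points with $z_1=z_2=0$, so we obtain $r\min\{m,T\}$ incidences. If $m\le T$, this is $\Omega_d(mk)$ and we are done. So assume $m>T$, in which case the pencil gives $rT$ incidences.

**The grid.** Let $a$ be an integer with $1\le a\le t$, and put $b=\lceil\sqrt{r/a}\,\rceil$. For the red hyperplanes, use any $r$ of the $ab^2$ integer pairs $(u,v)$ with $1\le u\le b$ and $1\le v\le ab$. Choose all special points with $z_1<a$. This gives $raT$ incidences.

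There are at most $raT$ chosen points. There are also at most $2a^2bT$, since each has $z_2\in\{1,\dots,2ab\}$. If $a\le r$ then $b\le2\sqrt{r/a}$, and if $a>r$ then $ra\le r^{1/2}a^{3/2}$. In both cases the number of chosen points is at most $T\min\{ra,\,4r^{1/2}a^{3/2}\}$. This is at most $m$ whenever
$$a\le\alpha:=\max\Big\{\frac m{rT},\ \Big(\frac m{4T}\Big)^{2/3}r^{-1/3}\Big\}.$$

Use the pencil if $\alpha<1$, and otherwise use the grid with $a=\lfloor\min\{t,\alpha\}\rfloor$. The number of incidences is at least
$$\tfrac12\,rT\min\{t,\max\{1,\alpha\}\}=\tfrac12\min\Big\{rt^{d-1},\ \max\big\{rT,\ m,\ (mr/4)^{2/3}T^{1/3}\big\}\Big\}.$$
This is $\Omega_d(\min\{kn^{d-1},B\})$. ∎

## 4. Proof of Theorem 3

We use two classical planar facts, the weak Dirac theorem and the Beck–Erdős theorem [Be, ST].

**Lemma 4.** There is an absolute constant $c\in(0,1]$ such that the following hold for any $s$ non-collinear points in a real affine or projective space.

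(i) One of the points lies on at least $cs$ spanned lines.

(ii) If every line misses at least $y>0$ of the points, then they span at least $csy$ lines.

We first find a single point on many planes. Put $\gamma=c^3/9$.

**Lemma 5.** Let $S$ be a set of $s$ points in $\mathbb R^3$, not contained in a plane or in two lines. Let $a$ be the largest number of collinear points of $S$, and put $w=s-a$. Then some point of $S$ lies on at least $\gamma sw$ planes spanned by $S$.

*Proof.* Let $L$ be a line containing $a$ points of $S$. The $w$ points of $S\setminus L$ are not collinear. By Lemma 4(i), one of them, $q$, lies on at least $cw$ lines spanned by $S\setminus L$.

Let $Q$ be the set of lines joining $q$ to the other points of $S$. It contains the lines just found, and it contains the $a$ distinct lines joining $q$ to $S\cap L$. Thus $|Q|\ge\max\{a,cw\}\ge cs/2$. We regard $Q$ as a set of points in the projective plane whose lines are the planes through $q$. Put $y=cw/3$.

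Suppose that every plane through $q$ omits at least $y$ members of $Q$. By Lemma 4(ii), $q$ lies on at least $c(cs/2)y\ge\gamma sw$ spanned planes.

Otherwise some plane $H$ through $q$ omits fewer than $y$ members of $Q$. Then $H$ contains more than $a-y$ points of $S\cap L$, and more than $cw-y=2y$ points of $S\setminus L$. So
$$|S\cap H|>a+y\ge cs/3 .$$
No line contains more than $a$ points of $S$, so every line misses at least $y$ points of $S\cap H$. By Lemma 4(ii), $S\cap H$ spans at least $c(cs/3)y=\gamma sw$ lines. Joining them to a fixed point of $S\setminus H$ gives that many distinct spanned planes. ∎

*Proof of Theorem 3.* Two lines that are not skew lie in a plane, so every union of two lines misses at least $k$ points of $P$. Delete any set of fewer than $k/2$ points from $P$. What remains is not contained in a plane or in two lines. It has at least $n/2$ points, and at least $x/2$ of them lie off any given line.

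Put $t=\lceil\gamma k/4\rceil$, so that $t-1<\gamma k/4\le k/2$. Apply Lemma 5 a total of $t$ times, each time deleting the point found. This gives $t$ distinct points, each on at least $\gamma nx/4$ planes spanned by $P$. By (2), any two of them share at most $n$ such planes. Since $k\le x$, inclusion–exclusion shows that the number of spanned planes is at least
$$t\,\frac{\gamma nx}4-\binom t2n\ \ge\ t\,\frac{\gamma nx}8\ \ge\ \frac{\gamma^2}{32}\,nxk. \qquad ∎$$

## Appendix: the classical planar facts

Nothing in this appendix is new. By a generic projection, it suffices to prove both statements in $\mathbb R^2$.

**Proof of (1).** This is Székely's argument [Sz], with the probabilistic proof of the crossing lemma due to Chazelle, Sharir and Welzl (see [AZ]).

Join consecutive points along each line. This gives a straight-line drawing of a graph with $k$ vertices and $e\ge I(R,\mathcal L)-\ell$ edges. There are at most $\ell^2$ crossing pairs of edges, and each involves four distinct vertices. By Euler's formula, a drawing of a simple graph with $v'$ vertices and $e'$ edges has at least $e'-3v'$ crossing pairs.

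If $e>4k$, keep each vertex independently with probability $\rho=4k/e$, and apply this to the induced drawing. Taking expectations gives
$$\rho^4\ell^2\ge\rho^2e-3\rho k=\rho k,$$
that is, $e\le4(k\ell)^{2/3}$. So in all cases $e\le 4(k\ell)^{2/3}+4k$, which proves (1). ∎

**Proof of Lemma 4.** We follow Beck [Be]. By (1), for $j\ge2$ there are $O(s^2/j^3+s/j)$ lines with at least $j$ points. So the lines with between $j$ and $2j$ points carry $O(s^2/j+sj)$ pairs of points. Sum this over $j=K,2K,4K,\ldots$ with $j\le s/K$. The lines with between $K$ and $s/K$ points then carry $O(s^2/K)$ pairs. Fix a constant $K\ge 2$ so large that this is at most half of all pairs.

Suppose that no line has more than $s/K$ points. Then at least half of the pairs lie on lines with fewer than $K$ points, so there are $\Omega(s^2)$ spanned lines. This gives (ii) because $y\le s$, and it gives (i) by averaging.

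Otherwise some line $L$ has more than $s/K$ points. Each point off $L$ lies on more than $s/K$ spanned lines, which gives (i). For (ii), take $t=\lceil y/K\rceil$ points off $L$. Any two of them share only one line, and $t-1<s/K$. So together they lie on at least
$$\frac{ts}K-\binom t2\ge\frac{ts}{2K}\ge\frac{sy}{2K^2}$$
spanned lines. ∎
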